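\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Orb}{\operatorname{Orb}}

\begin{document}

\title{Large orbits of homogeneous polynomials on Fr\'echet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every separable infinite dimensional Fr\'echet space supports, in each degree $m\ge2$, a homogeneous polynomial with an orbit that is dense in every proper quotient, dense up to a prescribed circle, and dense for a prescribed strictly coarser metrizable locally convex topology. This strengthens a theorem of Cardeccia and Muro. The original topology cannot always be reached, even on non-normable spaces: we give a nuclear K\"othe space on which no nonlinear homogeneous polynomial is hypercyclic. Finally, we prove that a K\"othe echelon space $\lambda_1(A)$ supports a hypercyclic $m$-homogeneous polynomial if and only if it supports one whose iterates are not equicontinuous at the origin.
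\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex Fr\'echet space. A map $P:X\to X$ is \emph{hypercyclic} if some orbit $\Orb_P(x)=\{P^n(x):n\ge0\}$ is dense in $X$. Hypercyclic linear operators exist whenever $X$ is separable and infinite dimensional \cite{BonPer98}; see \cite{BayMat09,GroPer11} for the general theory.

Homogeneous polynomials of degree $m\ge2$ behave differently. Bernardes \cite{Ber98} proved that on a Banach space such a polynomial has an invariant ball around the origin, so that it is never hypercyclic. Cardeccia and Muro \cite{CM} showed that orbits can nevertheless be large. Their main theorem states that each separable infinite dimensional Fr\'echet space supports a homogeneous polynomial (a quadratic one, in their construction) which is weakly hypercyclic, $d$-hypercyclic for some $d$, and $\Gamma$-supercyclic for all $\Gamma\subset\C$ that are unbounded or accumulate at $0$. This leads to three questions.
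\begin{enumerate}
\item How close to being dense can an orbit be on an arbitrary Fr\'echet space?
\item Bernardes' argument needs a norm. Does every non-normable separable Fr\'echet space support a hypercyclic homogeneous polynomial of degree at least two?
\item If not, which spaces do?
\end{enumerate}

Theorem \ref{main} addresses the first question. In every degree $m\ge2$ we obtain all the conclusions of \cite{CM}, together with the following stronger ones for a single orbit. The orbit is dense in \emph{every} proper quotient of $X$, while weak density only concerns the finite dimensional quotients. Its closure meets every translate of a circle $\T u$, where $u\neq0$ is chosen in advance. And it is dense for any strictly coarser metrizable locally convex topology chosen in advance. Our proof also fills a gap in the non-normable case of \cite{CM}; see Remark \ref{gap}.

The answer to the second question is negative. Theorem \ref{counter} exhibits a nuclear space with a basis on which no nonlinear homogeneous polynomial is hypercyclic. Hence the word ``strictly'' cannot be removed above, even for nuclear spaces.

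Theorem \ref{kothe} answers the third question for all K\"othe echelon spaces $\lambda_1(A)$, and in particular for all nuclear Fr\'echet spaces with a basis. On these spaces an obstruction of Bernardes' type, namely equicontinuity of the iterates at the origin, is the only one. It follows that every power series space supports hypercyclic homogeneous polynomials of every degree. We do not know whether this characterization extends to all separable Fr\'echet spaces.

Hypercyclic homogeneous polynomials were previously known on particular spaces: on $\C^\N$ \cite{Per01}, on certain K\"othe spaces including $H(\mathbb D)$ \cite{MarPer10}, on spaces of differentiable functions \cite{AroMir08}, and on $H(\C)$ \cite{CMH}. Non-homogeneous hypercyclic polynomials exist on all separable infinite dimensional Fr\'echet spaces \cite{BerPer13}. The use of products of a functional and an operator comes from \cite{CMH,CM}. So does the plan of Section \ref{sjulia}, which is to prove transitivity on the Julia set and then show that this set is large. The Green function used there is a standard tool for homogeneous maps of $\C^n$ \cite{HubPap94}.

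\section{Julia sets for products of a functional and a mixing operator}\label{sjulia}

\subsection{Preliminaries}
Throughout, $m\ge2$, and $(\rho_k)_{k\ge1}$ is a nondecreasing fundamental system of seminorms of $X$. We write $\PP(^mX;X)$ for the continuous $m$-homogeneous polynomials $X\to X$. The unit circle $\T$ carries its normalized Lebesgue measure.

A map $F$ is \emph{transitive} if for all nonempty open sets $U,V$ we have $F^n(U)\cap V\ne\emptyset$ for some $n$, and \emph{mixing} if this holds for all large $n$. By Birkhoff's theorem, a continuous transitive map on a separable complete metric space has a dense orbit.

We use the terminology of \cite{CM}. Given positive numbers $d=(d_k)_k$, a set is \emph{$d$-dense} if it meets every open $\rho_k$-ball of radius $d_k$, for every $k$. A polynomial $P$ is \emph{$d$-hypercyclic} if it has a $d$-dense orbit, \emph{weakly hypercyclic} if it has a weakly dense orbit, and \emph{$\Gamma$-supercyclic} if $\Gamma\cdot\Orb_P(x)$ is dense for some $x$. We put $A_P=\{x:P^n(x)\to0\}$. The \emph{Julia set} of $P$ is $J_P=\partial A_P$.

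\begin{definition}
A polynomial $P\in\PP(^mX;X)$ is \emph{stable} if for every $k$ there is a neighborhood $W$ of $0$ such that $\rho_k(P^n(x))\le1$ for all $x\in W$ and $n\ge0$.
\end{definition}

By homogeneity, this means that the iterates of $P$ are equicontinuous at $0$. A stable polynomial is not hypercyclic: a dense orbit would enter $W$, and its tail, which is still dense, would stay in $\{\rho_k\le1\}$. On a normed space every $P$ is stable, since the ball of radius $\|P\|^{1/(1-m)}$ is invariant \cite{Ber98}.

\subsection{The Green function}
For the rest of this section $X$ is separable, and we fix a mixing operator $T$ on $X$, a vector $u\in X$ and a functional $\varphi\in X^*$ such that, for some constants $C_k$,
\begin{equation}\label{hyp}
Tu=u,\qquad \varphi(u)=1,\qquad |\varphi|\le\rho_1,\qquad \rho_k(Tx)\le C_k\rho_k(x)\quad(k\ge1).
\end{equation}
Let $P(x)=\varphi(x)^{m-1}Tx$ and $\varphi_j=\varphi\circ T^j$. By induction,
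\[
P^n(x)=c_n(x)T^nx,\qquad\text{where}\quad c_n=\prod_{j=0}^{n-1}\varphi_j^{\,(m-1)m^{n-1-j}}.
\]
The weights $\theta_j=(m-1)m^{-j-1}$, $j\ge0$, add up to $1$. For $1\le n\le\infty$ and $\eps>0$ define
\[
G_n(x)=\sum_{j<n}\theta_j\log|\varphi_j(x)|,\qquad
F_{n,\eps}(x)=\sum_{j<n}\theta_j\log\max\{|\varphi_j(x)|,\eps\},
\]
and write $G=G_\infty$ and $F_\eps=F_{\infty,\eps}$. Thus $|c_n|=\exp(m^nG_n)$ for finite $n$.

Since $|\varphi_j|\le C_1^j\rho_1$, the functions $F_{n,\eps}$ converge locally uniformly to $F_\eps$, which is therefore continuous. Also $F_\eps$ decreases to $G$ as $\eps\downarrow0$, so $G:X\to[-\infty,\infty)$ is upper semicontinuous. A direct computation gives
\begin{equation}\label{green}
G(\lambda x)=G(x)+\log|\lambda|,\qquad G(P(x))=mG(x).
\end{equation}
Finally, $\varphi_j(u)=1$ for all $j$, so Jensen's formula yields
\begin{equation}\label{jensen}
\int_\T G_n(x+\eps\zeta u)\,d\zeta=F_{n,\eps}(x)\qquad(1\le n\le\infty).
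\end{equation}

\begin{lemma}\label{zeros}
Let $U,V$ be nonempty convex open sets. For all large $n$, the polynomial $c_n$ has a zero in $U\cap T^{-n}(V)$. In particular, $\{G=-\infty\}$ is dense.
\end{lemma}

\begin{proof}
Since $T$ is mixing, there is $j$ such that $\varphi_j(U)$ meets the four open quadrants of $\C$. Apply the mixing property to the four corresponding open subsets of $U$. For large $n>j$, the convex set $\varphi_j(U\cap T^{-n}(V))$ still meets the four quadrants, and so it contains $0$.
\end{proof}

\begin{lemma}\label{julia}
We have $A_P=\{G<0\}$ and $J_P=\{G\ge0\}$. In particular, $x\in J_P$ if and only if $P(x)\in J_P$. If $F_\eps(x)\ge0$, then the circle $x+\eps\T u$ meets $J_P$.
\end{lemma}

\begin{proof}
If $G(x)<0$, then for some $\delta>0$ and all large $n$ we have $\rho_k(P^n(x))\le e^{-\delta m^n}C_k^n\rho_k(x)$, so $x\in A_P$. If $G(x)\ge0$, then by \eqref{green} the orbit of $x$ avoids $\{G<0\}$, which is an open neighborhood of $0$. Thus $A_P=\{G<0\}$. This open set is dense by Lemma \ref{zeros}, so its boundary is its complement. The remaining assertions follow from \eqref{green} and \eqref{jensen}.
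\end{proof}

\subsection{Dynamics on the Julia set}

\begin{theorem}\label{model}
Under the assumptions \eqref{hyp}, the map $P|_{J_P}$ is mixing. Every orbit $\mathcal O$ which is dense in $J_P$ has the following properties:
\begin{enumerate}
\item $\mathcal O$ meets each convex open set on which some $\varphi_j$ is unbounded;
\item $\mathcal O+\T u$ is dense in $X$;
\item $\Gamma\cdot\mathcal O$ is dense in $X$ whenever $\Gamma\subset\C$ accumulates at $0$.
\end{enumerate}
Moreover, $P$ is $\Gamma$-supercyclic for every unbounded $\Gamma\subset\C$.
\end{theorem}

\begin{proof}[Proof that $P|_{J_P}$ is mixing]
Let $U,V$ be open, $x\in U\cap J_P$ and $y\in V\cap J_P$. Multiplying $y$ by a number slightly larger than $1$, we may assume that $G(y)>0$. Choose $0<\delta<G(y)/2$ and convex open neighborhoods $U_0$ of $x$ and $V_0$ of $y$ such that
\[
e^s(U_0+\xi u)\subset U,\qquad V_0+\xi u\subset V\qquad(s,\xi\in\C,\ |s|,|\xi|\le4\delta).
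\]
Take $N$ with $m^{-N}\le\delta/2$. No $\varphi_j$ vanishes at $x$ or $y$. So, after shrinking $U_0$ and $V_0$, there is $a\in(0,1)$ with $|\varphi_j|\ge a$ on $U_0\cup V_0$ for all $j<N$. By Lemma \ref{zeros} there is $x'\in U_0$ with $G(x')=-\infty$. Fix $0<\eps\le a\delta/2$ so small that $F_\eps(x')<0$.

For $w\in\C$ and $\zeta\in\T$ we have
\[
\log|w+\eps\zeta|\le\log\max\{|w|,\eps\}+\min\{1,\eps/|w|\}.
\]
Hence, for $z\in U_0\cup V_0$ and $1\le n\le\infty$, the function
\[
\zeta\longmapsto F_{n,\eps}(z)+\delta-G_n(z+\eps\zeta u)
\]
is nonnegative, because $\eps/a+m^{-N}\le\delta$. By \eqref{jensen} its mean is $\delta$. Markov's inequality shows that
\begin{equation}\label{conc}
|G_n(z+\eps\zeta u)-F_{n,\eps}(z)|\le2\delta
\end{equation}
for all $\zeta$ in a set of measure at least $2/3$.

Since $F_\eps(x')<0\le F_\eps(x)$, the function $F_\eps$ has a zero in $U_0$. Thus there is a nonempty open set $U_1\subset U_0$ on which $|F_{n,\eps}|<\delta$ for all large $n$. The open set $V_1=V_0\cap\{F_\eps>2\delta\}$ contains $y$. As $T$ is mixing, for all large $n$ there is $z\in U_1$ with $T^nz\in V_1$. Choose one $\zeta$ for which \eqref{conc} holds both for the pair $(z,n)$ and for the pair $(T^nz,\infty)$. Then $z'=z+\eps\zeta u$ satisfies
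\[
|G_n(z')|\le3\delta,\qquad T^nz'=T^nz+\eps\zeta u\in V\cap J_P.
\]
We can write $c_n(z')=\exp(-m^ns)$ with $|s|\le3\delta+\pi m^{-n}$, which is at most $4\delta$ for large $n$. Then $e^sz'\in U$ and $P^n(e^sz')=T^nz'\in V\cap J_P$. By Lemma \ref{julia}, $e^sz'\in J_P$.
\end{proof}

\begin{proof}[Proof of (1), (2) and (3)]
It is enough to prove them with $J_P$ in place of $\mathcal O$.

(1) Let $\varphi_j$ be unbounded on the convex open set $U$. Take $x_0\in U$ and $\eps>0$ with $x_0+2\eps\T u\subset U$. For every $x_1\in U$, the midpoint $x=(x_0+x_1)/2$ satisfies $x+\eps\T u\subset U$ and
\[
F_\eps(x)\ge\theta_j\log|\varphi_j(x)|+(1-\theta_j)\log\eps .
\]
The right-hand side is positive for a suitable $x_1$, and Lemma \ref{julia} applies.

(2) Since $F_1\ge0$ everywhere, Lemma \ref{julia} gives $J_P+\T u=X$.

(3) By \eqref{jensen}, the set $\{G>-\infty\}$ is dense. If $y$ belongs to it and $\gamma\in\Gamma\setminus\{0\}$ is small enough, then $y/\gamma\in J_P$ by \eqref{green}.
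\end{proof}

\begin{proof}[Proof that $P$ is $\Gamma$-supercyclic for unbounded $\Gamma$]
Let $U,V$ be nonempty convex open sets. By Lemma \ref{zeros}, some $c_n$ vanishes at a point of the open set $W=U\cap T^{-n}(V)$. Since $c_n(u)=1$, the open mapping theorem on the complex line through this point and $u$ shows that $c_n(W)$ is a neighborhood of $0$. Hence there are $z\in W$ and $\gamma\in\Gamma$ with $\gamma c_n(z)=1$, and then $\gamma P^n(z)\in V$. Therefore the open set $\{x:\Gamma\cdot\Orb_P(x)\text{ meets }V\}$ is dense. Let $V$ run through a countable base and apply Baire's theorem.
\end{proof}

\section{Existence of large orbits on arbitrary Fr\'echet spaces}

We need operators satisfying \eqref{hyp}. They will be of the form identity plus weighted shift, as in \cite{BonPer98}. We use the following extension of a theorem of Salas \cite[Theorem 1.18]{Shk}: \emph{if $B$ is an operator on $X$ and $\bigcup_n(B^n(X)\cap\ker B^n)$ spans a dense subspace, then $I+B$ is mixing.}

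\begin{lemma}\label{operator}
Let $X$ be a separable infinite dimensional Fr\'echet space such that $\rho_1$ is a norm. Let $u\in X$ and $\varphi\in X^*$ satisfy $\varphi(u)=1$ and $|\varphi|\le\rho_1$. Then there is a mixing operator $T$ satisfying \eqref{hyp} such that the functionals $\varphi\circ T^j$, $j\ge0$, separate the points of $X$.
\end{lemma}

\begin{proof}
We first build a biorthogonal system $(u_n,f_n)_{n\ge0}$ with $u_0=u$ and $f_0=\varphi$ by Markushevich's procedure. Take a dense sequence $(v_i)$ in $X$, and a sequence $(g_i)$ of $\rho_1$-continuous functionals that separates points.

For odd $n$, let $v_i$ be the first term outside the span of $u_0,\dots,u_{n-1}$, and put $u_n=v_i-\sum_{l<n}f_l(v_i)u_l$. The Hahn--Banach theorem gives a $\rho_1$-continuous $f_n$ with $f_n(u_l)=\delta_{nl}$ for $l\le n$. For even $n>0$, let $g_i$ be the first term outside the span of $f_0,\dots,f_{n-1}$, and put $f_n=g_i-\sum_{l<n}g_i(u_l)f_l$. Choose $u_n$ with $f_l(u_n)=\delta_{nl}$ for $l\le n$. The $u_n$ span a dense subspace, and the $f_n$ are $\rho_1$-continuous and separate points.

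If the weights $w_n>0$ decrease fast enough, then $Bx=\sum_{n\ge0}w_nf_{n+1}(x)u_n$ satisfies $\rho_k(Bx)\le C_k'\rho_1(x)$ for every $k$. We have $Bu_0=0$ and $Bu_{n+1}=w_nu_n$, so $u_n\in B^{n+1}(X)\cap\ker B^{n+1}$. Hence $T=I+B$ is mixing and satisfies \eqref{hyp}. Since $f_n\circ B=w_nf_{n+1}$, the functionals $\varphi\circ T^j$ have the same span as the $f_n$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a separable infinite dimensional Fr\'echet space, $m\ge2$ and $u\in X\setminus\{0\}$. Let $\tau$ be a topology on $X$ which is defined by a sequence of seminorms and is strictly coarser than the original one. Then there is $P\in\PP(^mX;X)$ with an orbit $\mathcal O$ such that:
\begin{enumerate}
\item $\mathcal O$ is $\tau$-dense;
\item $\mathcal O+M$ is dense for every subspace $M\ne\{0\}$, and in particular $\mathcal O$ is weakly dense;
\item $\mathcal O+\T u$ is dense, and in particular $\mathcal O$ is $d$-dense whenever $d_k>\rho_k(u)$ for all $k$;
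\item $\Gamma\cdot\mathcal O$ is dense for every $\Gamma\subset\C$ that accumulates at $0$.
\end{enumerate}
Moreover, $P$ is $\Gamma$-supercyclic for every unbounded $\Gamma\subset\C$. If $X$ has no continuous norm, then $P$ can be taken mixing, and hence hypercyclic.
\end{theorem}

\begin{proof}[Proof when $X$ has a continuous norm]
Some element of $X^*$ is not $\tau$-continuous. Otherwise $\tau$ and the original topology would be metrizable with the same dual, and both would equal the Mackey topology. Since $\{\varphi\in X^*:\varphi(u)=1\}$ spans $X^*$, we can choose $\varphi$ in this set which is not $\tau$-continuous.

Choose a fundamental system whose first seminorm is a norm dominating $|\varphi|$. Let $T$ be given by Lemma \ref{operator}, let $P=\varphi^{m-1}T$, and let $\mathcal O$ be an orbit dense in $J_P$. Theorem \ref{model} gives (3), (4) and the assertion on unbounded $\Gamma$.

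An open ball of a $\tau$-continuous seminorm is convex and open in $X$, and $\varphi$ is unbounded on it. So $\mathcal O$ meets it, which proves (1). Next let $U$ be nonempty, convex and open. Some $\varphi\circ T^j$ does not vanish on $M$, so it is unbounded on $U+M$. Thus $\mathcal O$ meets $U+M$, and $\mathcal O+M$ is dense. Every nonempty weakly open set contains a set of the form $U+M$ with $M$ of finite codimension, and (2) follows.
\end{proof}

\begin{proof}[Proof when $X$ has no continuous norm]
By a theorem of Bessaga and Pe{\l}czy\'nski \cite{BesPel57}, $X$ is isomorphic to $\C^\N\times Y$ for some Fr\'echet space $Y$. We may assume that $Y$ is either $\{0\}$ or infinite dimensional. In both cases $Y$ carries a mixing operator $S$ \cite[Corollary 1.4 and Theorem 1.7]{Shk}. Extending the example of Peris \cite{Per01}, put
\[
P(s,y)=\big((s_{j+1}^m)_j,\ s_1^{m-1}Sy\big).
\]
Then
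\[
P^n(s,y)=\Big((s_{j+n}^{m^n})_j,\ \big(s_1s_2^m\cdots s_n^{m^{n-1}}\big)^{m-1}S^ny\Big).
\]
Let $U_1\times U_2$ and $V_1\times V_2$ be nonempty basic open sets, where $U_1$ and $V_1$ restrict only the first $K$ coordinates. For $n>K$, choose nonzero $s_1,\dots,s_K$ so that $s\in U_1$. Choose $s_{n+1},\dots,s_{n+K}$ so that $(s_{j+n}^{m^n})_j\in V_1$, and $s_{K+1},\dots,s_n$ so that the coefficient of $S^ny$ is $1$. For large $n$ there is $y\in U_2$ with $S^ny\in V_2$. Hence $P$ is mixing, and a dense orbit has all the stated properties.
\end{proof}

\begin{remark}
On a Banach space, $\tau$ may be given by any weaker non-equivalent norm. On a non-normable space, it may be given by any single $\rho_k$. On a Banach space the circle in (3) cannot be replaced by a countable compact set. Indeed, orbits are nowhere dense \cite[Section 2]{CM}, and Baire's theorem applies.
\end{remark}

\begin{remark}\label{gap}
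The proof in Section 4 of the preprint \cite{CM} rests on a lemma which provides a null sequence $(x_n)$ and an equicontinuous sequence $(x_n^*)$ with $x_n^*(x_k)=\alpha_n\delta_{nk}$, where $\alpha_n\sim n^{-2}$. Such sequences exist in Banach spaces, but not in the space $s$ with norms $\rho_k(x)=\sum_ii^k|x(i)|$.

Indeed, suppose that $|x_n^*|\le C\rho_l$ for all $n$. Take $x=\sum_{n\le N}b_nx_n$ with $\max|b_n|=1$ and with its first $N-1$ coordinates equal to zero. Then
\[
cN^{-2}\le\rho_l(x)\le N^{-4}\rho_{l+4}(x)\le C'N^{-3},
\]
which fails for large $N$. Lemma \ref{operator} needs no lower bound on the weights, because the fixed vector $u$ keeps the Julia set large.
\end{remark}

\section{A nuclear space without hypercyclic homogeneous polynomials}

Let $A=(a_{n,k})_{n,k\ge1}$ satisfy $0\le a_{n,k}\le a_{n,k+1}$ and $\sup_ka_{n,k}>0$. The \emph{K\"othe echelon space} $\lambda_1(A)$ consists of the sequences $x$ with
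\[
\rho_k(x)=\sum_na_{n,k}|x_n|<\infty\qquad\text{for all }k.
\]
Its canonical basis is denoted by $(e_n)$. By the Dynin--Mityagin theorem, every nuclear Fr\'echet space with a basis is of this form \cite[Chapter 28]{MeiVog97}.

Very lacunary K\"othe spaces have few operators. This phenomenon goes back to Dragilev; see \cite{CGM} for its effect on weighted shifts. We combine it with the doubly exponential decay of small orbits, which was used in \cite{CMH} to show that $f\mapsto f(0)f'$ is not hypercyclic on $H(\C)$.

\begin{theorem}\label{counter}
Let $\alpha_n=2^{n!}$ and $a_{n,k}=\exp(\alpha_n^k)$. Then $X=\lambda_1(A)$ is nuclear and non-normable, and every homogeneous polynomial of degree $m\ge2$ on $X$ is stable. In particular, none is hypercyclic.
\end{theorem}

\begin{proof}
Since $\sum_na_{n,k}/a_{n,k+1}<\infty$ for all $k$, the space is nuclear, and hence not normable. Let $P\in\PP(^mX;X)$, with symmetric $m$-linear map $L$. By continuity, for each $k$ there are $C_k$ and $l(k)$ such that every vector $v=L(e_{i_1},\dots,e_{i_m})$ satisfies
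\[
\rho_k(v)\le C_k\exp\big(m\alpha_i^{l(k)}\big),\qquad\text{where } i=\max\{i_1,\dots,i_m\}.
\]
Fix $k\ge l(1)$. Below, $C$ denotes constants that depend only on $P$ and $k$. For $t\ge0$ put $q_t(x)=\sum_n|x_n|\exp(t\alpha_n^k)$, so that $q_0\le q_1=\rho_k$. The elementary inequality
\begin{equation}\label{young}
t\alpha^k-\alpha^{k+1}\le t^{k+1}\qquad(t,\alpha\ge0)
\end{equation}
gives $q_t\le\exp(t^{k+1})\rho_{k+1}$.

We estimate $q_t(v)$ in two parts. First,
\[
\sum_{n\le i}|v_n|\exp(t\alpha_n^k)\le\exp(t\alpha_i^k)\rho_1(v)\le C\exp\big((t+m)\alpha_i^k\big).
\]
Next, $\alpha_n=\alpha_{n-1}^n$, so $\alpha_i^{l(k+1)}\le\alpha_n+C$ whenever $n>i$. With \eqref{young} this gives
\begin{align*}
\sum_{n>i}|v_n|\exp(t\alpha_n^k)&\le\rho_{k+1}(v)\sup_{n>i}\exp(t\alpha_n^k-\alpha_n^{k+1})\\
&\le C\sup_n\exp\big((t+m)\alpha_n^k-\alpha_n^{k+1}\big)\le C\exp\big((t+m)^{k+1}\big).
\end{align*}
Expanding $P(x)$ in the basis, we obtain
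\[
q_t(P(x))\le C\exp\big((t+m)^{k+1}\big)\,q_0(x)^{m-1}q_{t+m}(x).
\]
Apply this inequality $n$ times, starting from $t=1$. The numbers $b_n=\rho_k(P^n(x))$ then satisfy
\[
b_n\le\exp\big(C(n+1)^{k+2}\big)\,\rho_{k+1}(x)\prod_{j<n}b_j^{m-1}.
\]
With this last constant $C$, choose $\eps>0$ such that
\[
\log\eps\le(3/2)^n-C(n+1)^{k+2}-2\qquad\text{for all }n\ge0.
\]
If $\rho_{k+1}(x)\le\eps$, then induction and the identity $\sum_{j<n}(3/2)^j=2(3/2)^n-2$ give $b_n\le\exp(-(3/2)^n)$ for all $n$. Since $k\ge l(1)$ was arbitrary, $P$ is stable.
\end{proof}

\section{Existence of hypercyclic homogeneous polynomials on K\"othe echelon spaces}

\begin{theorem}\label{kothe}
Let $X=\lambda_1(A)$ and $m\ge2$. Then $X$ supports a hypercyclic $m$-homogeneous polynomial if and only if some $Q\in\PP(^mX;X)$ is not stable.
\end{theorem}

We have already seen that the condition is necessary. If $X$ has no continuous norm, then Theorem \ref{main} provides a hypercyclic polynomial. So we assume from now on that $X$ has a continuous norm and that $Q$ is not stable. In particular, $X$ is not normable. After discarding the first seminorms and rescaling the basis, we may assume that $a_{n,1}=1$ for all $n$ and that the stability of $Q$ fails for $k=1$.

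We write $\|\cdot\|=\rho_1$. Let $\Pi_N$ be the canonical projection onto $E_N=\operatorname{span}\{e_1,\dots,e_N\}$. A polynomial $P$ is called \emph{finite} if $P=\Pi_NP\Pi_N$ for some $N$.

The proof is a Baire argument in a space of polynomials. One small perturbation, built from $Q$, will keep an orbit away from $0$. A second one, built from operators with large eigenvalues, will steer that orbit to a given point. The next two lemmas supply these perturbations.

\begin{lemma}\label{engine}
There is an equicontinuous sequence of $m$-homogeneous polynomials $Q_N=\Pi_NQ_N\Pi_N$ with the following property. Given a neighborhood $W$ of $0$ and $R>1$, for every large $N$ there is $h\in W\cap E_N$ such that $\|Q_N^j(h)\|\ge R^{m^j}$ for all large $j$.
\end{lemma}

\begin{proof}
Let $L$ be the symmetric $m$-linear map of $Q$, and let $|v|=(|v_n|)_n$. Define
\[
\widetilde Q(x)=\sum_{i_1,\dots,i_m}x_{i_1}\cdots x_{i_m}\,|L(e_{i_1},\dots,e_{i_m})|+\Big(\sum_nx_n\Big)^me_1.
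\]
This polynomial is continuous because the $\rho_k$ are weighted $\ell_1$ norms. Hence the polynomials $Q_N=\Pi_N\widetilde Q\Pi_N$ are equicontinuous.

We may assume that $W$ is a $\rho_k$-ball centered at $0$. There are $h_0\in R^{-1}W$ and $n$ with $\|Q^n(h_0)\|>1$. Coordinatewise, $\widetilde Q^n(|h_0|)\ge|Q^n(h_0)|$. Also $Q_N^n(\Pi_N|h_0|)\to\widetilde Q^n(|h_0|)$ as $N\to\infty$. Thus $\|Q_N^n(\Pi_N|h_0|)\|>1$ for large $N$. Since $\|Q_N(x)\|\ge\|x\|^m$ for all nonnegative $x\in E_N$, the same inequality holds for all later iterates. Take $h=R\,\Pi_N|h_0|$.
\end{proof}

We say that an operator is \emph{supported on} $F\subset\N$ if it vanishes on $e_n$ for $n\notin F$ and takes its values in the span of $\{e_n:n\in F\}$.

\begin{lemma}\label{amplifier}
There is an equicontinuous sequence of operators $(T_K)_{K\ge1}$ on $X$ such that $T_K$ is supported on a finite subset of $(K,\infty)$ and has $K$ as an eigenvalue.
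\end{lemma}

\begin{proof}
For equicontinuity it is enough to have a function $l$, independent of $K$, such that
\begin{equation}\label{levels}
\rho_k(T_Ke_n)\le\rho_{l(k)}(e_n)\qquad\text{for all $n$ and all $k\le K$}.
\end{equation}
Indeed, for each $k$ this controls all but finitely many of the operators.

Suppose first that for every $k$ there is $l(k)$ with the following property: along any sequence of indices $n$ for which $a_{n,r}/a_{n,k}\to\infty$ for some $r$, we also have $a_{n,l(k)}/a_{n,k}\to\infty$. Fix $K$. Since $X$ is not normable, there are $r$ and a sequence of indices along which $a_{n,r}/a_{n,K}\to\infty$. Along this sequence, $a_{n,l(k)}/a_{n,k}\to\infty$ for every $k\le K$. So $T_Kx=Kx_ne_n$ satisfies \eqref{levels} for a suitable $n>K$.

Otherwise there is $k_0$ such that, for every $l$, there are $r>l$ and a sequence of indices along which $a_{n,l}/a_{n,k_0}$ is bounded and $a_{n,r}/a_{n,k_0}\to\infty$. The conclusion of the lemma is unaffected if we pass to a subsequence of the norms starting with $\rho_{k_0}$ and rescale the basis. We may therefore assume that $a_{n,1}=1$, and that for each $s\ge1$ there are an infinite set $I_s$ and $B_s\ge1$ with
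\[
a_{n,s}\le B_s\quad(n\in I_s),\qquad a_{n,s+1}\to\infty\quad\text{along }I_s.
\]
Put $M=K^KB_1\cdots B_{K-1}$. Choose successively $K<n_1<\dots<n_K$ with $n_s\in I_s$, such that
\[
a_{n_1,2}\ge MB_K,\qquad a_{n_{s+1},s+2}\ge a_{n_s,K}\quad(s<K).
\]
Let $T_K$ be the weighted cycle supported on $\{n_1,\dots,n_K\}$ and given by
\[
T_Ke_{n_1}=Me_{n_K},\qquad T_Ke_{n_{s+1}}=B_s^{-1}e_{n_s}\quad(s<K).
\]
The product of its weights is $K^K$, so $K$ is an eigenvalue. For $k\le K$ we have $\rho_k(T_Ke_{n_1})\le MB_K\le a_{n_1,2}$. Also $\rho_k(T_Ke_{n_{s+1}})$ is at most $1$ if $k\le s$, and at most $a_{n_{s+1},s+2}$ if $s<k\le K$. Thus \eqref{levels} holds with $l(k)=k+1$.
\end{proof}

Choose $l(k)$ and $C_k\ge\max_{n\le k}a_{n,k}$ such that, for all $N$, $K$ and $x$,
\[
\rho_k(Q_N(x))\le C_k\rho_{l(k)}(x)^m,\qquad\rho_k(T_Kx)\le C_k\rho_{l(k)}(x).
\]
The polynomials $P\in\PP(^mX;X)$ for which
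\[
\nu(P)=\sup_k\ \sup_{x\ne0}\frac{\rho_k(P(x))}{C_k\rho_{l(k)}(x)^m}
\]
is finite form a Banach space with norm $\nu$. It contains the finite polynomials, because $\sup_ka_{n,k}/C_k<\infty$ for each $n$. Let $\mathcal B$ be their closure in this space.

The map $(P,x)\mapsto P(x)$ is continuous on $\mathcal B\times X$. Therefore, for nonempty open sets $U,V\subset X$, the set
\[
\mathcal B(U,V)=\{P\in\mathcal B:P^n(U)\cap V\ne\emptyset\text{ for some }n\}
\]
is open. We will show that it is dense. Baire's theorem then gives a transitive $P\in\mathcal B$, and Theorem \ref{kothe} follows.

Fix a finite polynomial $P_0$, a number $0<\eps<1$, and finitely supported vectors $p\in U$ and $q\in V$.

\begin{proof}[Proof that a perturbation of $P_0$ keeps a point of $U$ away from $0$]
Let $W$ be a balanced neighborhood of $0$ with $p+W\subset U$. Apply Lemma \ref{engine} with $R=1/\eps$. Take $N$ so large that, in addition, $P_0=\Pi_NP_0\Pi_N$ and $p,q\in E:=E_N$. Choose $C\ge1$ such that
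\[
\|(P_0+tQ_N)(z)\|\le C\|z\|^m\qquad(z\in E,\ |t|\le\eps).
\]
All these polynomials leave invariant the open ball of $E$ of radius $r=C^{1/(1-m)}\le1$.

Let $s_j=1+m+\dots+m^{j-1}\le m^j$. In the polynomial
\[
(t,\zeta)\longmapsto(P_0+tQ_N)^j(p+\zeta h),
\]
the coefficient of $t^{s_j}\zeta^{m^j}$ is $Q_N^j(h)$. By Cauchy's inequality, for large $j$ there are $|t_j|\le\eps$ and $|\zeta_j|\le1$ at which this polynomial has norm at least $\eps^{s_j}R^{m^j}\ge1$. For these parameters, all iterates up to the $j$-th have norm at least $r$. Let $(t,\zeta)$ be a cluster point of $(t_j,\zeta_j)$. Put $P_1=P_0+tQ_N$ and $z_0=p+\zeta h\in U\cap E$. Then
\[
\nu(P_1-P_0)\le\eps,\qquad \|P_1^j(z_0)\|\ge r\quad\text{for all }j\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof that a perturbation of $P_1$ sends a point of $U$ to $q$]
\emph{Step 1: the perturbation.} Write $\bar z_j=P_1^j(z_0)$. Then
\[
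\|\bar z_n\|\le C^n\|z_0\|\prod_{j<n}\|\bar z_j\|^{m-1}.
\]
The mean of $\log|\langle z,\omega\rangle|$, as $\omega$ ranges over the Euclidean unit sphere of $E$, is $\log\|z\|_2$ plus a constant. Hence there is $c=c(N)>0$ with the following property: for each $n$, some linear form $\gamma_n$ on $E$ satisfies $|\gamma_n|\le\|\cdot\|$ and
\[
\prod_{j<n}|\gamma_n(\bar z_j)|\ge c^n\prod_{j<n}\|\bar z_j\|.
\]
With $d=2Cc^{1-m}$, we get
\begin{equation}\label{gain}
\prod_{j<n}\big|d\,\gamma_n(\bar z_j)^{m-1}\big|\ge2^n\,\frac{\|\bar z_n\|}{\|z_0\|}.
\end{equation}

Take $K\ge\max\{N,3d/\eps\}$, and take $K'$ beyond the support of $T_K$. Put $S=T_K/K$ and $S'=T_{K'}/K'$, and choose nonzero vectors with $S\xi=\xi$ and $S'\xi'=\xi'$. Let $f$ and $f'$ be multiples of coordinate functionals, taken from the supports of $S$ and $S'$ respectively, with $f(\xi)=f'(\xi')=1$. For $v\in E$, $\delta>0$ and a linear form $\gamma$ on $E$ with $|\gamma|\le\|\cdot\|$, define the finite polynomial
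\[
P_v=P_1+f^m\,v+\big(d\,(\gamma\circ\Pi_N)^{m-1}+\delta f^{m-2}(f-f')\big)(S+2S').
\]
The term containing $d$ has $\nu$-norm at most $3d/K\le\eps$. Fix $\delta$ so small that the term containing $\delta$ has $\nu$-norm at most $\eps$. For small $v$ we then have $\nu(P_v-P_0)\le4\eps$, whatever $\gamma$ is.

The subspace $E\oplus\C\xi\oplus\C\xi'$ is invariant under $P_v$. In the coordinates $(z,y,w)=z+y\xi+w\xi'$,
\begin{equation}\label{system}
\begin{gathered}
P_v(z,y,w)=\big(P_1(z)+y^mv,\ \sigma y,\ 2\sigma w\big),\\
\text{where}\quad \sigma=d\,\gamma(z)^{m-1}+\delta y^{m-2}(y-w).
\end{gathered}
\end{equation}
We denote the points of an orbit by $(z_j,y_j,w_j)$.

\emph{Step 2: a trapping region.} Fix $0<\kappa<1$ with $16\max\{C,d\}\kappa^{m-1}\le\delta$, and let
\[
\mathcal R=\{(z,y,w):\|z\|<\kappa|y|,\ |y|>1/\kappa\}.
\]
At a point of $\mathcal R$ with $|w|\le\frac34|y|$ we have $|\sigma|\ge\frac\delta8|y|^{m-1}\ge2$. Its image $(z',y',w')$ therefore satisfies
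\begin{equation}\label{cone}
|y'|\ge2|y|,\qquad\frac{\|z'\|}{|y'|}\le\frac12\,\frac{\|z\|}{|y|}+\frac{8\|v\|}{\delta}.
\end{equation}
In particular, the image lies in $\mathcal R$ if $16\|v\|\le\delta\kappa$.

\emph{Step 3: entering $\mathcal R$.} Choose $\eps_1>0$ such that $(z_0,y_0,0)\in U$ whenever $|y_0|\le\eps_1$. Take $v=0$, $w_0=0$ and $\gamma=\gamma_{n_0}$. Then $z_j=\bar z_j$, and $y_{n_0}$ is a polynomial in $y_0$. Its derivative at $0$ is $\prod_{j<n_0}d\,\gamma(\bar z_j)^{m-1}$. By \eqref{gain} and Cauchy's inequality, some $|y_0|\le\eps_1$ gives
\[
|y_{n_0}|\ge\eps_12^{n_0}\|\bar z_{n_0}\|/\|z_0\|.
\]
Since $\|\bar z_{n_0}\|\ge r$, the point $(z_{n_0},y_{n_0},0)$ lies in $\mathcal R$ when $n_0$ is large. Fix such $n_0$, $\gamma$ and $y_0$.

By continuity, there is $\eta>0$ such that, whenever $\|v\|\le\eta$ and $|w_0|\le\eta$, the point $(z_0,y_0,w_0)$ lies in $U$ and its $n_0$-th iterate under $P_v$ lies in $\mathcal R$. Decreasing $\eta$, we may also assume that
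\[
\nu(P_v-P_0)\le4\eps\ \text{ for }\|v\|\le\eta,\qquad16\eta\le\delta\kappa,\qquad C(16\eta/\delta)^m<\eta .
\]
The last condition can be met because $m\ge2$.

\emph{Step 4: hitting $q$.} Let $n>n_0$ be large, and let
\[
D=\{(v,s)\in E\times\C:\|v\|\le\eta,\ |s-1|\le\tfrac12\}.
\]
For $(v,s)\in D$, consider the $P_v$-orbit of $(z_0,y_0,2^{-n}sy_0)\in U$. By \eqref{system}, $w_j=2^{j-n}sy_j$ for all $j$. Hence $|w_j|\le\frac34|y_j|$ for $j<n$, and Step 2 applies at the times $n_0\le j<n$. Thus $(z_n,y_n,w_n)\in\mathcal R$, and \eqref{cone} gives
\[
|y_n|\ge2^{n-n_0},\qquad\frac{\|z_n\|}{|y_n|}\le2^{n_0-n}\kappa+\frac{16\eta}{\delta}.
\]
Consider the continuous map
\[
\Phi(v,s)=\Big(\frac{q-P_1(z_n)}{y_n^m},\ 1+\frac{d\,\gamma(z_n)^{m-1}}{\delta\,y_n^{m-1}}\Big),\qquad(v,s)\in D.
\]
Its second component differs from $1$ by at most $d\kappa^{m-1}/\delta\le1/16$. The norm of its first component is at most
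\[
2^{n_0-n}\|q\|+C\big(2^{n_0-n}\kappa+16\eta/\delta\big)^m,
\]
which is less than $\eta$ for large $n$. So $\Phi(D)\subset D$, and by Brouwer's theorem $\Phi$ has a fixed point $(v,s)$.

At this fixed point $P_1(z_n)+y_n^mv=q$. Since $w_n=sy_n$, the factor $\sigma$ vanishes at time $n$. By \eqref{system}, the next point of the orbit is $(q,0,0)$. Hence $P_v\in\mathcal B(U,V)$ and $\nu(P_v-P_0)\le4\eps$. This completes the proof of Theorem \ref{kothe}.
\end{proof}

The condition in Theorem \ref{kothe} can often be checked with a diagonal polynomial.

\begin{corollary}
Let $0<\alpha_n\uparrow\infty$. The power series spaces $\Lambda_\infty(\alpha)$ and $\Lambda_0(\alpha)$, given by $a_{n,k}=e^{k\alpha_n}$ and $a_{n,k}=e^{-\alpha_n/k}$ respectively, support hypercyclic $m$-homogeneous polynomials for every $m\ge2$.
\end{corollary}

\begin{proof}
Fix $k$ and $\eps>0$. On $\Lambda_\infty(\alpha)$ take
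\[
Q(x)=x_1^{m-1}(x_1,e^{\alpha_2}x_2,e^{\alpha_3}x_3,\dots),\qquad h_n=\eps(e_1+e^{-k\alpha_n}e_n)\quad(n\ge2).
\]
Then $\rho_k(h_n)=\eps(e^{k\alpha_1}+1)$, while $\rho_1(Q^k(h_n))\ge\eps^{m^k}e^{\alpha_n}\to\infty$.

On $\Lambda_0(\alpha)$ take $Q(x)=(x_n^m)_n$, which satisfies $\rho_k(Q(x))\le\rho_{mk}(x)^m$, and $h_n=\eps e^{\alpha_n/k}e_n$. Then $\rho_k(h_n)=\eps$. For a fixed $j$ with $m^j>k$,
\[
\rho_1(Q^j(h_n))=\eps^{m^j}e^{(m^j/k-1)\alpha_n}\to\infty.
\]
In both cases $Q$ is not stable, and Theorem \ref{kothe} applies.
\end{proof}

\end{document}
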